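\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}

\title{Aggregation of stochastic integrals without\\ the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of defining the It\^o integral of a predictable process simultaneously under a nondominated family of laws. The known general solution, due to Nutz, uses medial limits, whose existence cannot be proved in ZFC. We give a construction that needs no additional axiom. For a continuous integrator it yields one progressively measurable process, Borel on path space, which equals the integral under every law for which the integral exists. Jumps are allowed when they are summable or their compensator satisfies a uniform integrability condition. The method is to let the quadratic variation, read off the path, decide when to switch between approximations of the integrand.
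\end{abstract}

\section{Introduction}

Let $X$ be an $\R^d$-valued c\`adl\`ag process, adapted to a filtration $\mathbb F=(\F_t)_{t\ge0}$ on a measurable space $(\Omega,\F)$, and let $H$ be predictable. Every probability $P$ under which $X$ is a semimartingale and $H$ is $X$-integrable produces an It\^o integral $H\cdot X$, determined up to $P$-null sets. Given a family $\mathcal P$ of such measures, we look for one process $Y$ with
\begin{equation}\label{eq:agg}
Y=H\cdot X\qquad P\text{-a.s., for every }P\in\mathcal P.
\end{equation}
Following \cite{STZ}, we call $Y$ an \emph{aggregator}. The basic example of $\mathcal P$ consists of the laws of $dX_t=\sigma_t\,dW_t$, where $\sigma$ is an arbitrary predictable process with values in $[1,2]$. It contains uncountably many mutually singular measures, so the null sets cannot be discarded one at a time.

Elementary integrands have an obvious aggregator, and one would like to pass to the limit. A small example shows what goes wrong.

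\begin{example}[Dominated convergence holds only in probability]\label{ex:rad}
Let $X$ be a scalar Brownian motion. For $n\ge3$ put
\[
v_n=2^{-\lfloor\log_2\log n\rfloor},\qquad H^n_t=\one_{(0,v_n]}(t)\operatorname{sign}\sin(2^n\pi t).
\]
Then $|H^n|\le1$ and $H^n\to0$ pointwise. The $H^n$ are orthogonal in $L^2[0,1]$, so the variables $(H^n\cdot X)_1$ are independent centered Gaussians with variances $v_n\ge1/\log n$. By the Borel--Cantelli lemma, infinitely many of them exceed $1$, almost surely.
\end{example}

Under a fixed $P$ one repairs this by taking a subsequence, but the subsequence depends on $P$. There is no general Borel remedy: Blackwell \cite{Bl} proved that no Borel function of a sequence returns its limit in probability under all laws. Mokobodzki's medial limits \cite{Me} do have this property and are universally measurable. Nutz \cite{Nu} used them to solve \eqref{eq:agg} for arbitrary predictable integrands. Medial limits exist under the continuum hypothesis, but Larson \cite{La} showed that their nonexistence is consistent with ZFC. This leaves the following questions.

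\begin{itemize}
\item[(Q1)] Can the existence of an aggregator be proved in ZFC? When $\Omega$ is a path space, can the aggregator be Borel?
\item[(Q2)] Can the approximations in the dominated convergence theorem be modified, without knowledge of $P$, so that their integrals converge almost surely?
\item[(Q3)] Is the integral a function of the two paths $H(\omega)$ and $X(\omega)$ alone, whatever the filtration?
\end{itemize}

One motivation is the work of Diehl, Friz and Mai \cite{DFM}, who met \eqref{eq:agg} for the likelihood of a diffusion with uncertain volatility. Their remedy was to record second-order information along with the path, and to compute the integral from the enhanced path by a deterministic rule. Their rule, rough integration, requires the integrand to be a smooth function of $X$. Our rule also involves a second-order datum, the bracket $[X]$, which is encoded in the symmetric part of the second level of the It\^o rough path. It measures, along each path and without reference to $P$, how much error each approximation of $H$ has accumulated so far. We use it to decide when to switch from one approximation to another.

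The switching rule is defined in Section~\ref{sec:switch}, and the probabilistic tools are collected in Section~\ref{sec:review}. Theorem~\ref{thm:main} in Section~\ref{sec:main} answers (Q1) and (Q2) affirmatively for all continuous semimartingales and for a large class with jumps. It answers (Q3) affirmatively for continuous It\^o processes. Section~\ref{sec:proof} contains the proof and Section~\ref{sec:vol} gives applications. In Section~\ref{sec:fail} we show that the answer to (Q3) is negative for general semimartingales with jumps.

Earlier constructions that avoid additional axioms restrict either the integrand or the family of laws. Bichteler \cite{Bi} and Karandikar \cite{Ka} treat left limits of c\`adl\`ag integrands. The pathwise integrals of F\"ollmer \cite{Fo}, Lyons \cite{Ly} and Perkowski--Pr\"omel \cite{PP} also require regularity in time. Capacity methods \cite{DM} cover quasi-continuous integrands. Soner, Touzi and Zhang \cite{STZ} allow general integrands for separable classes of volatilities. For general integrands and laws one has relied on \cite{Nu}, and its set-theoretic hypothesis has passed into the theory of second-order backward SDEs; see, for example, \cite{PTZ}. To our knowledge, (Q1) was open even for the basic example above with $H=1/\sigma$. The first stage of our rule, which follows the first approximation whose cumulative error is below a threshold, is a familiar device in prediction with expert advice \cite{CL}.

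\section{A first step: switching between approximations}\label{sec:switch}

No probability measure appears in this section. Throughout the paper, the words adapted, predictable and progressive refer to $\mathbb F$ itself, which is neither completed nor assumed right-continuous. Limits and series of progressive processes are read as upper limits, replaced by $0$ where infinite. They are therefore defined everywhere and progressive.

A \emph{clock} is an adapted, nondecreasing, left-continuous process $C$ with values in $[0,\infty]$ and $C_0=0$. As long as it is finite, it defines a measure $dC$ giving mass $C_t$ to $[0,t)$. Suppose that we are given:
\begin{itemize}
\item predictable processes $H^n$ and progressive processes $I^n$, $n\ge1$ (the approximations and their integrals);
\item predictable processes $c\ge\rho_1\ge\rho_2\ge\dots\ge0$, with $c$ a constant (bounds on the errors);
\item a clock $C$ and levels $\delta_1>\delta_2>\cdots$ tending to $0$.
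\end{itemize}
Define the accumulated errors and their passage times by
\begin{equation}\label{eq:e}
e_n(t)=\int_{[0,t)}\rho_n^2\,dC,\qquad \tau(n,i)=\inf\{t\ge0:e_n(t)>\delta_i\},\qquad n,i\ge1.
\end{equation}
Here $e_n(t)=\infty$ if $C_t=\infty$. Put also $\tau(0,i)=0$ and $\tau(n,0)=\infty$. The times $\tau(n,i)$ are nondecreasing in $n$ and nonincreasing in $i$. For a process $U$ and times $\sigma\le\sigma'$, write $U^{(\sigma,\sigma']}_t=U_{t\wedge\sigma'}-U_{t\wedge\sigma}$.

The rule has two stages. In the first stage we follow, for each level $i$, the first approximation whose error is still at most $\delta_i$:
\begin{equation}\label{eq:G}
G^i=\sum_{n\ge1}H^n\one_{(\tau(n-1,i),\tau(n,i)]},\qquad
\Gamma^i=\sum_{n\ge1}(I^n)^{(\tau(n-1,i),\tau(n,i)]}.
\end{equation}
In the second stage the error of $H^N$ selects the level. Set
\[
J^N_*=(0,\tau(N,N)],\qquad J^N_i=(\tau(N,i),\tau(N,i-1)],\quad 1\le i\le N.
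\]
These intervals partition $(0,\infty)$, and we define
\begin{equation}\label{eq:K}
K^N=H^N\one_{J^N_*}+\sum_{i=1}^NG^i\one_{J^N_i},\qquad
Y^N=(I^N)^{J^N_*}+\sum_{i=1}^N(\Gamma^i)^{J^N_i}.
\end{equation}

\begin{lemma}\label{lem:switch}
The processes $K^N$ are predictable and the processes $Y^N$ are progressive. On every path along which $C$ is finite and $e_n(t)\to0$ for all $t$, the following hold.
\begin{itemize}
\item[(a)] The sums in \eqref{eq:G} have finitely many nonzero terms on bounded time intervals.
\item[(b)] If $t\in J^N_i$, then $t\in(\tau(n-1,i),\tau(n,i)]$ for some $n>N$.
\item[(c)] We have $e_N\le\delta_N$ on $J^N_*$, and $\delta_i<e_N\le\delta_{i-1}$ on $J^N_i$, where $\delta_0=\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The event $\{\tau(n,i)<t\}$ is the union of the events $\{e_n(r)>\delta_i\}$ over rational $r<t$, so it belongs to $\F_t$. Hence $\one_{(\tau(n,i),\infty)}$ is left-continuous and adapted, and $t\wedge\tau(n,i)$ is continuous and adapted. This gives the measurability claims. On the stated paths $\tau(n,i)\uparrow\infty$ as $n\to\infty$, which gives (a) and (b). Finally, $e_N$ is left-continuous and nondecreasing, so $e_N(t)\le\delta_i$ exactly when $t\le\tau(N,i)$. This is (c).
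\end{proof}

To see why the rule works, let $X$ be a scalar continuous martingale, and take $C=[X]$, $\delta_i=2^{-i}$ and $|H-H^n|\le\rho_n$. By (b), $|H-G^i|\le\rho_N$ on $J^N_i$. By (c), the bracket of the martingale $(H-G^i)\cdot X$ then grows by at most $2^{1-i}$ on $J^N_i$. \emph{This martingale does not depend on $N$.} L\'evy's modulus of continuity bounds all of its increments over such intervals at once, and the bounds are summable in $i$. No union bound over $N$ is needed, except on $J^N_*$, where the bracket is at most $2^{-N}$.

\section{Brief review of semimartingales}\label{sec:review}

Statements made under a measure $P$ refer to the usual $P$-augmentation of $\mathbb F$; see \cite{JS} for the general theory. Integrals and brackets start at $0$. For a vector semimartingale $Z$ we write $[Z]=\sum_k[Z^k]$, and similarly for predictable brackets.

We use the following consequence of \cite{Bi,Ka}. There is a Borel functional $q(t,z)\in[0,\infty]$ of a time and a real c\`adl\`ag path, depending only on $z|_{[0,t]}$, such that $q(t,Z)=[Z]_t$ almost surely for every real semimartingale $Z$ on any filtered probability space. Thus, for a real adapted c\`adl\`ag process $Z$,
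\begin{equation}\label{eq:clock}
C^Z_t=\sup\{q(r,Z):r<t,\ r\text{ rational}\},\qquad C^Z_0=0,
\end{equation}
is a clock. It is indistinguishable from $[Z]_{t-}$ under every law that makes $Z$ a semimartingale.

To handle jumps, fix an adapted nondecreasing c\`adl\`ag process $A$ with $A_0=0$, and a Borel function $\psi:[0,\infty)\to[0,\infty)$ with $\psi(u)/u\to\infty$ as $u\to\infty$. Choose $1\le\kappa_1\le\kappa_2\le\cdots$ and the levels $\delta_i$ so that
\begin{equation}\label{eq:levels}
u\le\kappa_i+2^{-i}\psi(u)\quad\text{for all }u\ge0,\qquad \delta_i=2^{-i}/\kappa_{i+1}.
\end{equation}
A reader interested only in continuous processes may take $A=0$ and $\delta_i=2^{-i}$.

\begin{definition}\label{def:tame}
A semimartingale $Z$ is \emph{tame} under $P$ if one of the following conditions holds.
\begin{itemize}
\item[(T1)] Almost surely, $\sum_{s\le t}|\Delta Z_s|<\infty$ for all $t$.
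\item[(T2)] The compensator $\nu$ of the jump measure of $Z$ satisfies, almost surely and for all $t$,
\[
\int_0^t\!\!\int(|x|^2\wedge1)\,\nu(ds,dx)=\int_0^ta_s\,dA_s,\qquad \int_0^t\psi(a_s)\,dA_s<\infty,
\]
for some measurable process $a\ge0$, which may depend on $P$.
\end{itemize}
\end{definition}

Every continuous semimartingale is tame. In case (T1) we put $a=0$.

\begin{lemma}\label{lem:dec}
A tame semimartingale can be written as $Z=Z_0+M+B$, where $B$ is adapted and of finite variation, $M$ is a locally square integrable martingale, and
\[
d[M]+d\langle M\rangle\le3\,(d[Z]+a\,dA).
\]
\end{lemma}

\begin{proof}
Under (T1), take $M=Z^c$, the continuous martingale part. Under (T2), let $\mu$ be the jump measure and take $M=Z^c+(x\one_{\{|x|\le1\}})*(\mu-\nu)$. The remainder has finite variation by the canonical representation \cite[II.2.34]{JS}. We have $d\langle M\rangle\le d\langle Z^c\rangle+a\,dA$ and
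\[
\Delta M_t=\Delta Z_t\one_{\{|\Delta Z_t|\le1\}}-\int_{|x|\le1}x\,\nu(\{t\},dx).
\]
Since $\nu(\{t\},\cdot)$ has mass at most one, the squared norm of the last integral is at most $a_t\Delta A_t$. Hence $d[M]\le2\,d[Z]+2a\,dA$.
\end{proof}

We also need a standard exponential inequality; see \cite{BJY} for a sharper form. If $L$ is a real locally square integrable martingale with $L_0=0$, then
\begin{equation}\label{eq:super}
\exp\bigl(L-\tfrac12[L]-\tfrac12\langle L\rangle\bigr)\quad\text{is a supermartingale.}
\end{equation}
Indeed, put $E=\exp(L-\frac12[L])$ and $F=\frac12\langle L\rangle$. It\^o's formula and the inequality $e^{x-x^2/2}\le1+x+x^2/2$ give $dE\le E_-(dL+\frac12d[L])$. The process $F$ is predictable and $d(e^{-F})\le-e^{-F}dF$. Integration by parts therefore gives
\[
d(Ee^{-F})\le e^{-F}E_-\bigl(dL+\tfrac12d[L]-dF\bigr),
\]
and the right side is the differential of a local martingale.

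The next lemma is the form of L\'evy's modulus of continuity that we use.

\begin{lemma}\label{lem:mod}
Let $L^i$, $i\ge1$, be real locally square integrable martingales, and put $Q^i=[L^i]+\langle L^i\rangle$. Suppose that $\sup_iQ^i_T<\infty$ almost surely. Then, almost surely, for all sufficiently large $i$ and all $s\le t\le T$,
\begin{equation}\label{eq:mod}
|L^i_t-L^i_s|\le(4i+1)2^{-i/2}+2^{i/2}(Q^i_t-Q^i_s).
\end{equation}
\end{lemma}

\begin{proof}
Fix $i$, drop it from the notation for $L$ and $Q$, and put $\lambda=2^{i/2}$. Define $\sigma_0=0$ and $\sigma_{k+1}=\inf\{t>\sigma_k:Q_t-Q_{\sigma_k}>2^{-i}\}$. Apply \eqref{eq:super} to $\pm\lambda(L-L_{\cdot\wedge\sigma_k})$ and use the maximal inequality for nonnegative supermartingales. Outside an event of probability at most $2e^{-2i}$, we get
\begin{equation}\label{eq:max}
|L_t-L_{\sigma_k}|\le\frac{2i}{\lambda}+\frac\lambda2(Q_t-Q_{\sigma_k})\qquad\text{for all }t\ge\sigma_k.
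\end{equation}
Since $\sum_i4^ie^{-2i}<\infty$, almost surely \eqref{eq:max} holds for all large $i$ and all $k<4^i$.

For large $i$ we also have $Q_T<2^i$. Since $\sigma_k\le T$ implies $k2^{-i}\le Q_T$, every $s\le T$ then lies in an interval $[\sigma_k,\sigma_{k+1})$ with $k<4^i$. For this $k$ we have $Q_s-Q_{\sigma_k}\le2^{-i}$. Adding \eqref{eq:max} at the times $s$ and $t$ gives \eqref{eq:mod}.
\end{proof}

\section{Main result}\label{sec:main}

The following theorem is proved in ZFC.

\begin{theorem}\label{thm:main}
Let $X$ be an $\R^d$-valued adapted c\`adl\`ag process, and fix $A$ and $\psi$ as above.
\begin{itemize}
\item[(i)] For every $\R^d$-valued predictable process $H$ there is a progressive process $Y$ with the following property. Let $P$ be any probability under which $X$ is a tame semimartingale and $H$ is $X$-integrable. If the paths of $H$ are locally bounded, or if $H\cdot X$ is tame, then $Y$ is $P$-indistinguishable from $H\cdot X$.

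In particular, if $X$ is continuous, then $Y$ equals $H\cdot X$ under every probability for which this integral exists.

\item[(ii)] Let $H^n$ be uniformly bounded predictable processes converging pointwise to $H$. Define $K^N$ by \eqref{eq:e}--\eqref{eq:K}, with
\begin{equation}\label{eq:data}
\rho_n=\sup_{m\ge n}|H-H^m|,\qquad C_t=A_{t-}+\sum_{k=1}^dC^{X^k}_t.
\end{equation}
Then, under every $P$ for which $X$ is a tame semimartingale,
\[
K^N\cdot X\longrightarrow H\cdot X\qquad\text{locally uniformly in time, almost surely.}
\]

\item[(iii)] Let $T>0$, and equip the space $\mathbb B$ of classes of Borel functions $[0,T]\to[-1,1]^d$ with the $L^1$ metric. There is a Borel map
\[
\mathcal I:\mathbb B\times C([0,T],\R^d)\to C([0,T],\R)
\]
such that $\mathcal I(H,X)=H\cdot X$ almost surely in the following situation: $X$ is a continuous semimartingale on an arbitrary filtered probability space, its drift and bracket are absolutely continuous in time, and $H$ is predictable with values in $[-1,1]^d$.
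\end{itemize}
\end{theorem}

\begin{example}
Take $A_t=t$ and $\psi(u)=u\log(1+u)$. Let $X$ have a jump compensator of the form $F_t(dx)\,dt$, and put $a_t=\int(|x|^2\wedge1)F_t(dx)$. Then $X$ is tame as soon as $a$ is locally in $L^p(dt)$ almost surely, for some $p>1$ that may depend on $P$. In particular, all models with bounded differential characteristics are covered by a single $Y$.
\end{example}

\begin{remark}
Parts (i), (ii) and (iii) address (Q1), (Q2) and (Q3), respectively. If $\Omega$ is the space of continuous or c\`adl\`ag paths with its canonical filtration, then $Y_t$ is a Borel function of the path up to time $t$. Part (ii) does not conflict with Blackwell's theorem, because the rule uses the integrands and the bracket, and not just the sequence of values $(H^n\cdot X)_t$.
\end{remark}

\begin{remark}\label{rem:nutz}
Besides medial limits, the theorem of \cite{Nu} assumes that one increasing process dominates the characteristics of $X$ under all laws considered. Its aggregator is c\`adl\`ag and adapted to the universal completion of the filtration, enlarged by the sets that are null under all these laws. For continuous $X$, Theorem~\ref{thm:main}(i) removes both assumptions and gives measurability in the raw filtration. Setting $Y=0$ on the paths where it is not c\`adl\`ag recovers the form stated in \cite{Nu}.

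For nonsummable jumps, our theorem does not contain that of \cite{Nu}. We put no condition on the drift or on the continuous martingale part. But we need the function $\psi$ to be fixed in advance and, if $H$ is not locally bounded, we need $H\cdot X$ to be tame too. We do not know whether these conditions can be removed in ZFC.
\end{remark}

\section{Proof of the main result}\label{sec:proof}

All three parts follow from one convergence statement.

\begin{proposition}\label{prop:conv}
Consider the construction of Section~\ref{sec:switch} with the levels \eqref{eq:levels}, and let $H$ be predictable. Let $P$ be a probability under which $X$ is a semimartingale, $H$ and all $H^n$ are $X$-integrable, and $I^n$ is indistinguishable from $H^n\cdot X$. Suppose that there are a tame semimartingale $Z=Z_0+M+B$, decomposed as in Lemma~\ref{lem:dec}, and predictable processes $\theta^n$, such that:
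\begin{itemize}
\item[(a)] $(H-H^n)\cdot X=\theta^n\cdot Z$ and $|\theta^n|\le\rho_n$;
\item[(b)] $C_t=A_{t-}+[Z]_{t-}$ for all $t$, almost surely;
\item[(c)] almost surely, $\rho_n\to0$ almost everywhere for the measure $dC+|dB|$.
\end{itemize}
Then $Y^N=K^N\cdot X$, and $Y^N\to H\cdot X$ locally uniformly, almost surely.
\end{proposition}

\begin{proof}
By (b), (c) and dominated convergence, almost surely $C$ is finite and $e_n(t)\to0$ for all $t$. Thus Lemma~\ref{lem:switch} applies. The processes in \eqref{eq:G} and \eqref{eq:K} are pasted together along stopping times, with locally finitely many pieces. Hence $\Gamma^i=G^i\cdot X$ and $Y^N=K^N\cdot X$.

Define
\[
\varphi^i=\sum_{n\ge1}\theta^n\one_{(\tau(n-1,i),\tau(n,i)]}.
\]
This process is predictable and bounded by $c$, and it does not depend on $N$. By (a), we have almost surely, for all $N$,
\begin{equation}\label{eq:err}
H\cdot X-Y^N=(\theta^N\cdot Z)^{J^N_*}+\sum_{i=1}^N(\varphi^i\cdot Z)^{J^N_i}.
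\end{equation}
By Lemma~\ref{lem:switch}(b) and the monotonicity of $(\rho_n)$,
\begin{equation}\label{eq:dom}
|\varphi^i|\le\rho_N\quad\text{on }J^N_i.
\end{equation}

Fix $T>0$ and put $\Psi=\int_0^T\psi(a)\,dA$, which is almost surely finite. For any bounded predictable $\varphi$, Lemma~\ref{lem:dec} gives
\begin{equation}\label{eq:Q}
d[\varphi\cdot M]+d\langle\varphi\cdot M\rangle\le3|\varphi|^2(d[Z]+a\,dA).
\end{equation}
Therefore Lemma~\ref{lem:mod} applies to each of the two sequences $(\varphi^i\cdot M)_{i\ge1}$ and $(\theta^i\cdot M)_{i\ge1}$. Fix a path on which all the preceding almost sure statements hold, and let $i_0\ge2$ be such that \eqref{eq:mod} holds for both sequences when $i\ge i_0$. The rest of the proof is deterministic.

Put $i_N=\inf\{i\ge1:\delta_i<e_N(T)\}$. Since $e_N(T)\to0$, we have $i_N\to\infty$. Take $N$ so large that $N\ge i_0$ and $i_N\ge i_0$. By Lemma~\ref{lem:switch}(c), the interval $J^N_i$ meets $(0,T]$ only if $i\ge i_N$.

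Fix $t\le T$. The nonempty sets among $J^N_*\cap(0,t]$ and $J^N_i\cap(0,t]$ will be called \emph{pieces}. Each has the form $(s,s']$. We split its contribution to \eqref{eq:err} into a martingale increment over $(s,s')$, a finite variation increment over $(s,s')$, and the jump at $s'$.

\emph{Martingale increments.} Let $(s,s']$ be a piece contained in $J^N_i$. By \eqref{eq:dom}, \eqref{eq:Q} and \eqref{eq:levels}, the sum of the two brackets of $\varphi^i\cdot M$ grows on $(s,s')$ by at most
\[
3\int_{(s,s')}\rho_N^2\,(d[Z]+a\,dA)
\le3\kappa_i\,e_N(s')+3c^22^{-i}\Psi
\le3(2+c^2\Psi)\,2^{-i}.
\]
The last inequality uses $e_N(s')\le\delta_{i-1}=2^{1-i}/\kappa_i$. Apply \eqref{eq:mod} and let its right endpoint increase to $s'$. With $\Xi=11+3c^2\Psi$, we obtain
\[
|(\varphi^i\cdot M)_{s'-}-(\varphi^i\cdot M)_s|\le\Xi\,i\,2^{-i/2}.
\]
On $J^N_*$ we have $e_N\le\delta_N\le\delta_{N-1}$. The same calculation, applied to $\theta^N\cdot M$ with $i=N$, bounds its increment by $\Xi N2^{-N/2}$.

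\emph{Finite variation increments.} By (a) and \eqref{eq:dom}, their absolute values add up to at most $\int_0^T\rho_N\,|dB|$.

\emph{Jumps at right endpoints.} By (a), (b) and \eqref{eq:dom}, the jump at $s'$ is bounded by
\[
\rho_N(s')\,|\Delta Z_{s'}|\le e_N(s'+)^{1/2}.
\]
If the piece is followed by another one, contained in $J^N_j$, then $e_N(s'+)\le\delta_{j-1}\le2^{1-j}$. Each $j\ge i_N$ occurs in this way at most once. For the last piece we use $e_N(s'+)\le e_N(T+1)$.

The three bounds are uniform in $t\le T$. Together they give
\[
\sup_{t\le T}|(H\cdot X)_t-Y^N_t|
\le\Xi N2^{-N/2}+(\Xi+2)\sum_{i\ge i_N}i2^{-i/2}
+e_N(T+1)^{1/2}+\int_0^T\rho_N\,|dB|.
\]
Each term tends to zero, the last one by (c) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Bounded integrands and (ii).} Let $\mathcal P$ be the set of all probabilities under which $X$ is a tame semimartingale. Let $\mathcal H$ be the set of bounded predictable processes that have a progressive aggregator over $\mathcal P$. This is a vector space. It contains the processes $\xi\one_{(s,t]}$, with $\xi$ bounded and $\F_s$-measurable, and the processes $\xi\one_{\{0\}}$, with $\xi$ bounded and $\F_0$-measurable.

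Let $H^n\in\mathcal H$ be uniformly bounded and converge pointwise to $H$, and let $I^n$ be their aggregators. With the data \eqref{eq:data}, Proposition~\ref{prop:conv} applies under every $P\in\mathcal P$, with $Z=X$ and $\theta^n=H-H^n$. Condition (c) holds because $\rho_n\to0$ everywhere. The processes $Y^N$ do not depend on $P$, so their limit is a progressive aggregator for $H$.

Thus $\mathcal H$ is closed under bounded pointwise convergence. By the functional monotone class theorem, applied to each coordinate, it contains all bounded predictable processes. The preceding paragraph then applies to every sequence as in (ii), and proves (ii).

\emph{Part (i).} Let $H^n=H\one_{\{|H|\le n\}}$, let $I^n$ be its aggregator, and put $\rho_n=\theta^n=\one_{\{|H|>n\}}$.

We first construct a clock for $H\cdot X$. The bracket $[H^n\cdot X]_{r-}$ is a finite sum of Stieltjes integrals over $[0,r)$, of bounded predictable processes against the covariations $[X^k,X^l]$. By polarization and \eqref{eq:clock}, it has an $\F_r$-measurable version $V^n_r$ that does not depend on $P$. Put
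\[
C_t=A_{t-}+\sup\{(V^n_r)^+:n\ge1,\ r<t,\ r\text{ rational}\},\qquad C_0=0.
\]
Define $Y^N$ from these data, and let $Y$ be their limit.

Now let $P\in\mathcal P$ be such that $H$ is $X$-integrable, and put $Z=H\cdot X$. Then $H^n\cdot X=\one_{\{|H|\le n\}}\cdot Z$, so $[H^n\cdot X]\uparrow[Z]$. Conditions (a) and (b) of Proposition~\ref{prop:conv} follow, and $\rho_n\to0$ everywhere. If $Z$ is tame, the proposition shows that $Y$ is indistinguishable from $Z$.

Suppose instead that $H$ has locally bounded paths. On the event $\{\sup_{t\le T}|H_t|\le N\}$ we have, almost surely, $e_N=0$ on $[0,T]$. Hence $Y^N=I^N$ on $[0,T]$. On the same event $I^N=Z$ on $[0,T]$, by the local property of stochastic integrals. These events increase to $\Omega$ as $N\to\infty$, so again $Y$ is indistinguishable from $Z$.

\emph{Part (iii).} By linearity we may assume $d=1$. Extend $h\in\mathbb B$ by zero outside $[0,T]$, and extend $x\in C([0,T],\R)$ as a constant after $T$. Put
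\[
h^n_t=n\int_{t-1/n}^th_s\,ds,\qquad
\bar h=\limsup_nh^n,\qquad
\rho_n=\sup_{m\ge n}|\bar h-h^m|.
\]
Each $h^n$ is Lipschitz and vanishes at $0$, so we can set
\[
I^n_t=h^n_tx_t-\int_0^tx_s\,dh^n_s.
\]
Take $A=0$ and the clock \eqref{eq:clock} of $x$, and define $Y^N$ by \eqref{eq:e}--\eqref{eq:K}. All these objects are Borel functions of $(t,h,x)$. Consider the Borel set on which $C_{T+1}<\infty$ and $e_n(T+1)\to0$. On this set each $Y^N$ is continuous on $[0,T]$. Let $\mathcal I(h,x)$ be the uniform limit of $Y^N$ where this limit exists on that set, and put $\mathcal I(h,x)=0$ otherwise. This map is Borel.

Now substitute the paths of $H$ and $X$. The resulting processes $H^n$ and $\bar H$ are predictable, and $I^n=H^n\cdot X$ by integration by parts. By Lebesgue's differentiation theorem, on every path, $H^n\to H=\bar H$ at almost every time. The drift and bracket of $X$ are absolutely continuous. Hence $\bar H\cdot X=H\cdot X$, and condition (c) of Proposition~\ref{prop:conv} holds. That proposition, with $Z=X$ and $\theta^n=\bar H-H^n$, completes the proof.
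\end{proof}

\section{Uncertain volatility}\label{sec:vol}

Let $X$ be the canonical process on $C([0,\infty),\R^d)$, with its raw filtration. Call a law \emph{nondegenerate} if $X$ is a semimartingale whose covariation matrix has a positive definite density in time. Form the left upper derivatives of the clocks \eqref{eq:clock} of $X^k$ and $X^k+X^l$, and polarize. This gives a predictable matrix process $\hat a$, which we replace by the identity wherever it is not finite and positive definite. Under every nondegenerate law, $\hat a$ is a version of the density.

The first application recovers the driving noise. In \cite{STZ} this was done for separable classes of volatilities, and in general it follows from \cite{Nu} if medial limits exist.

\begin{corollary}
There is a progressive process $W$ such that, under every nondegenerate law for which $X$ is a local martingale, $W$ is a Brownian motion and $dX_t=\hat a_t^{1/2}\,dW_t$.
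\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) to the rows of $\hat a^{-1/2}$ and use L\'evy's characterization.
\end{proof}

The second application returns to the estimation problem of \cite{DFM}. Let $h:\R^d\to\R^{d\times p}$ be Borel, and consider
\begin{equation}\label{eq:model}
dX_t=h(X_t)\vartheta\,dt+\sigma_t\,dW_t,\qquad \vartheta\in\R^p,
\end{equation}
with $\sigma$ predictable and invertible. The likelihood estimator of $\vartheta$ is $R_T^{-1}S_T$, where
\[
R_T=\int_0^Th(X_t)^\top\hat a_t^{-1}h(X_t)\,dt,\qquad
S_T=\int_0^Th(X_t)^\top\hat a_t^{-1}\,dX_t.
\]

\begin{corollary}
There is a Borel function of $X|_{[0,T]}$ that equals $R_T^{-1}S_T$ almost surely under every law of the form \eqref{eq:model} for which $R_T$ is almost surely finite and invertible.
\end{corollary}

\begin{proof}
The matrix $R_T$ is a Borel function of the path. When it is finite, the rows of $h(X)^\top\hat a^{-1}\one_{[0,T]}$ are integrable against both the martingale part and the drift of $X$. Apply Theorem~\ref{thm:main}(i).
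\end{proof}

Thus one statistic serves for all volatility specifications, with no regularity of $h$ or $\sigma$. Unlike the estimator of \cite{DFM}, it is only claimed to be measurable, and not continuous.

\begin{remark}
Theorem~\ref{thm:main} allows any filtration, including a universally completed one. It can therefore replace \cite{Nu} wherever that result is used to aggregate integrals against a continuous process. An example is the aggregation of the increasing processes in a second-order backward SDE whose canonical process is a local martingale under each law; compare \cite{PTZ}.
\end{remark}

\section{Failure of a formula in the two paths alone}\label{sec:fail}

In Theorem~\ref{thm:main}(i) the aggregator may depend on the filtration, whereas in (iii) it does not. With jumps, this dependence cannot be avoided, whatever axioms are assumed.

\begin{proposition}
There are a L\'evy process $X$ on $[0,1]$, a bounded process $H$, and two filtrations on the same probability space, with the following properties. In both filtrations $X$ is a semimartingale and $H$ is predictable. The two stochastic integrals of $H$ against $X$ differ at time $t$ by $t$.
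\end{proposition}

\begin{proof}
Let $\Pi_j$, $j\ge1$, be independent Poisson point sets on $(0,1]$ with intensities $2^j$. Attach an independent fair sign $\xi_s$ to each point $s$. Put $N^j_t=\#(\Pi_j\cap(0,t])$ and
\[
X^{(j)}_t=(-1)^j2^{-j}\sum_{s\in\Pi_j,\ s\le t}\xi_s,\qquad X=\sum_{j\ge1}X^{(j)}.
\]
Since $E|X^{(j)}_1|^2=2^{-j}$, Doob's inequality shows that the series converges uniformly, almost surely and in $L^2$. Its sum is a L\'evy process. Let $H_s=\xi_s$ on $\bigcup_j\Pi_j$ and $H_s=0$ elsewhere. The Stieltjes integral of $H$ against $X^{(j)}$ is $(-1)^j2^{-j}N^j$.

Condition on the set $\Pi_j\cup\Pi_{j+1}$ and its signs. Its points then belong independently to $\Pi_j$ with probability $1/3$, and to $\Pi_{j+1}$ with probability $2/3$. The corresponding jump of $X$ has conditional mean zero, because $\frac13\,2^{-j}=\frac23\,2^{-j-1}$.

Let the first filtration be generated by $X$ and, at time zero, by the signed sets $\Pi_{2j-1}\cup\Pi_{2j}$, $j\ge1$. Then $H$ is predictable, and the processes $X^{(2j-1)}+X^{(2j)}$ are orthogonal square integrable martingales. The integral at time $t$ is the $L^2$ limit, as $m\to\infty$, of
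\[
\sum_{j=1}^{2m}(-1)^j2^{-j}N^j_t.
\]

Let the second filtration be generated by $X$ and, at time zero, by the signed sets $\Pi_1$ and $\Pi_{2j}\cup\Pi_{2j+1}$, $j\ge1$. Again $H$ is predictable. Now $X^{(1)}$ has finite variation, and the processes $X^{(2j)}+X^{(2j+1)}$ are orthogonal square integrable martingales. The integral is the limit of the same sums taken up to $2m+1$. The first integral minus the second is therefore
\[
\lim_{m\to\infty}2^{-(2m+1)}N^{2m+1}_t=t.\qedhere
\]
\end{proof}

\end{document}
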